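\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaPhi}{Lemma $\Phi$}
\newtheorem*{lemmaPsi}{Lemma $\Psi$}
\newtheorem*{theoremA}{Theorem A1}
\newtheorem*{factA}{Fact A2}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Permutations with restricted patterns and the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05; Secondary 05A15, 05A16}
\keywords{Pattern avoidance, Catalan words, Chebyshev polynomials,
binomial series}

\begin{document}

\begin{abstract}
We give a short proof of Krattenthaler's formula for the generating
function of $132$-avoiding permutations with exactly $r$ occurrences of
$12\dots k$, for all $k,r\ge1$. The permutations are coded by words, the
words are built one letter value at a time, and the Chebyshev polynomials
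appear through a one-line application of the binomial series. No path
decomposition, transfer matrix, determinant or continued fraction is
used. The same construction yields the known continued fractions and
asymptotic estimates, as well as a formula, valid for all $r\ge1$, for
$123$-avoiding permutations with exactly $r$ occurrences of
$(k-1)(k-2)\dots1k$.
\end{abstract}

\maketitle

\section{Introduction}

The papers \cite{CW,JR,MV,RWZ} began the enumeration of $132$-avoiding
permutations by the number $r$ of occurrences of the pattern $12\dots k$.
An expression for the generating function in terms of Chebyshev
polynomials was found by Chow and West \cite{CW} for $r=0$, by Mansour and
Vainshtein \cite{MV} for $r\le k(k+3)/2$, and finally by Krattenthaler
\cite[Theorem~3]{Kr} for every $r\ge1$. His formula is Theorem~\ref{main}
below. Each of its terms is a product of binomial coefficients times a
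quotient of powers of Chebyshev polynomials.

The two earlier approaches to this formula (see \cite{MV2} for a survey)
both set up separate machinery for the Chebyshev factor. In \cite{Kr} the
permutation becomes a Dyck path, which is cut at height $k-1$. The upper
part gives the binomial coefficients. The lower part falls into pieces of
three kinds, and these are counted by a theorem on paths in a strip, which
rests on the transfer matrix method and on the evaluation of minors of a
tridiagonal matrix. The later analogues in \cite{Eg,EM} also follow the
lattice path route. In \cite{MV} a multivariate functional equation is
iterated to a continued fraction. Its approximants are computed, its head
is separated from its tail by a further induction, the tail is expanded,
and the result is simplified by a quadratic identity for Chebyshev
polynomials. (A complete expansion of the tail would reach all $r$ in this
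way.)

This machinery can be left out, for the following reason.
\begin{quote}
\emph{The Chebyshev factor is what remains of the product of binomial
coefficients after its first $k-1$ indices have been summed over, and each
of these summations is a binomial series.}
\end{quote}
Thus one counting step, repeated, accounts for the whole formula.

In Section~2 we code $132$-avoiding permutations by words. The counting
step and the summation are at the beginning of Section~3, and they
complete the proof. Nothing is assumed beyond the binomial series and the
recurrence of the Chebyshev polynomials. The coding and the counting step
are known, and their sources are given where they occur. What is
contributed here is the observation that these two already suffice.

Everything after the proof of Theorem~\ref{main} is a by-product, on which
that proof does not depend. The rest of Section~3 recovers
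\cite[Theorems~1, 2 and 5]{Kr}. Sections~4 and~5 treat $123$-avoiding
permutations; they recover \cite[Theorems~8--11]{Kr} and remove the
restriction $r\le k-1$ from \cite[Theorem~10]{Kr}. The continued fraction
needed for some of these by-products is proved in an appendix. The results
of \cite{Kr} on the pattern $23\dots k1$ are not considered.

\medskip
We close the introduction with definitions and notation. An
\emph{occurrence} of a pattern $\sigma$ in a permutation $\pi$ is a
subsequence of $\pi$ that is order-isomorphic to $\sigma$. We write
$N(\sigma;\pi)$ for the number of occurrences, and $\pi$ \emph{avoids}
$\sigma$ if this number is zero. In generating functions, $x$ marks the
length $|\pi|$ of a permutation, or the length of a word. We put
$\binom ab=a(a-1)\cdots(a-b+1)/b!$ for $b\ge0$, so that $\binom{-1}0=1$,
and $\binom ab=0$ for $b<0$. In sums over infinite sequences of indices,
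all but finitely many of the indices are zero.

A \emph{Catalan word} is a word $w_1w_2\dots w_n$ of positive integers
with
\[
w_{j+1}\ge w_j-1\quad(1\le j<n),\qquad w_n=1 .
\]
(This is the mirror image of the usual convention.) The empty word is also
a Catalan word.

Let $U_k$ be the Chebyshev polynomial of the second kind,
$U_k(\cos t)=\sin((k+1)t)/\sin t$, and abbreviate
$u_k=U_k\bigl(\frac1{2\sqrt x}\bigr)$. The recurrence of the $U_k$ reads
\begin{equation}\label{rec}
u_0=1,\qquad u_1=\frac1{\sqrt x},\qquad
u_k-\sqrt x\,u_{k-1}=\sqrt x\,u_{k+1}\quad(k\ge1).
\end{equation}
It shows that $x^{k/2}u_k$ is a polynomial in $x$ with constant term $1$.
Hence $\sqrt x\,u_{k-1}/u_k$ is a power series in $x$ without constant
term.

\section{A bijection between $132$-avoiding permutations and Catalan
words}

Define the \emph{height} $h_j$ of an entry $\pi_j$ of
$\pi=\pi_1\pi_2\dots\pi_n$ to be one more than the number of larger
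entries to its right, and put $\Phi(\pi)=h_1h_2\dots h_n$. For example,
$\Phi(64572381)=34323211$.

\begin{lemmaPhi}
The map $\Phi$ is a bijection from the $132$-avoiding permutations of
length $n$ to the Catalan words of length $n$. For such a permutation
$\pi$,
\begin{equation}\label{stat}
N(12\dots k;\pi)=\sum_{j=1}^n\binom{h_j-1}{k-1}.
\end{equation}
\end{lemmaPhi}

\begin{proof}
A permutation avoids $132$ if and only if, for each entry, the larger
entries to its right increase. In that case any $k-1$ of the $h_j-1$
larger entries to the right of $\pi_j$ form an occurrence of $12\dots k$
with $\pi_j$. This gives \eqref{stat}.

Bijectivity is clear for $n\le1$, and we continue by induction. A
permutation of length $n+1$ arises uniquely, after relabelling, from a
permutation $\sigma$ of length $n$ by putting in front an entry of some
height $b\in\{1,\dots,n+1\}$. The old heights do not change. The result
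avoids $132$ if and only if $\sigma$ does and the $b-1$ largest entries of
$\sigma$ increase. Let $\sigma$ avoid $132$, and let $\sigma_1$ have
height $a$, so that it is the $a$-th largest entry. Then the $a$ largest
entries increase. If $a<n$, the $a+1$ largest do not, since the smallest
of them lies to the right of $\sigma_1$. So the permitted heights are
$b=1,\dots,a+1$. These are exactly the letters that may be put in front of
a Catalan word beginning with $a$.
\end{proof}

The $h_j$ are the starting heights of the down-steps in the Dyck path of
\cite[Sec.~2]{Kr}, and the levels of the vertices in the tree of
\cite{JR}; formula \eqref{stat} is in both papers. The bijection amounts
to the classical description of dominant permutations by their codes (see
\cite[Ch.~1]{Ma} and \cite[Sec.~2]{Re}), and the induction is a generating
tree argument in the manner of West \cite{We}.

\section{The enumeration of $132$-avoiding permutations by occurrences of
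the pattern $12\dots k$}

Here is the main theorem, due to Krattenthaler \cite[Theorem~3]{Kr}.

\begin{theorem}\label{main}
Let $k,r\ge1$. The $132$-avoiding permutations $\pi$ with
$N(12\dots k;\pi)=r$ have the generating function
\begin{equation}\label{formula}
\sum\frac{(\sqrt x\,u_{k-1})^{\ell_1-1}}{u_k^{\ell_1+1}}
\prod_{i\ge1}\binom{\ell_i+\ell_{i+1}-1}{\ell_{i+1}}x^{\ell_{i+1}},
\end{equation}
the sum being taken over the nonnegative integers $\ell_1,\ell_2,\dots$
that satisfy
\begin{equation}\label{constraint}
\sum_{i\ge1}\ell_i\binom{k+i-2}{k-1}=r.
\end{equation}
\end{theorem}

The counting step is the following. It is the standard way of building a
plane tree level by level. It underlies the Stieltjes--Rogers polynomials
(see \cite{Fl}), and in \cite{Kr} it is applied to the part of the path
above height $k-1$. We apply it from the bottom up.

\begin{lemma}\label{insert}
Let $h\ge1$. Every Catalan word with letters $\le h+1$ is obtained, in
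exactly one way, from a Catalan word with letters $\le h$ by inserting a
possibly empty run of letters $h+1$ directly before each letter $h$. All
such insertions give Catalan words. In particular, a word with $\ell$
letters $h$ gives rise to $\binom{\ell+m-1}{m}$ words with $m$ letters
$h+1$.
\end{lemma}

\begin{proof}
In a Catalan word with letters $\le h+1$, a maximal run of letters $h+1$
must be followed by $h$. Deleting or inserting such runs preserves the
defining conditions, since both $h$ and $h+1$ may follow any letter
$\le h+1$. The binomial coefficient counts the distributions of $m$ equal
letters among $\ell$ runs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\ell\ge1$, let $A_k(\ell)$ be the generating function of the Catalan
words with exactly $\ell$ letters $k$ and no larger letter. We claim that
\begin{equation}\label{A}
A_k(\ell)=\frac{(\sqrt x\,u_{k-1})^{\ell-1}}{u_k^{\ell+1}}.
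\end{equation}
For $k=1$ both sides equal $x^\ell$. If \eqref{A} holds for $k$, then
Lemma~\ref{insert}, the binomial series and \eqref{rec} give, for $m\ge1$,
\begin{equation}\label{step}
\begin{split}
A_{k+1}(m)&=x^m\sum_{\ell\ge1}\binom{\ell+m-1}{m}A_k(\ell)\\
&=\frac{x^m}{u_k^2}\left(1-\frac{\sqrt x\,u_{k-1}}{u_k}\right)^{-m-1}
=\frac{(\sqrt x\,u_k)^{m-1}}{u_{k+1}^{m+1}}.
\end{split}
\end{equation}
This proves the claim.

Now go on applying Lemma~\ref{insert}, for $h=k,k+1,\dots$, but without
summing. For $\ell_1\ge1$, the Catalan words with exactly $\ell_i$ letters
$k+i-1$ for each $i\ge1$ then have the generating function
\[
A_k(\ell_1)\prod_{i\ge1}\binom{\ell_i+\ell_{i+1}-1}{\ell_{i+1}}
x^{\ell_{i+1}},
\]
which is the summand in \eqref{formula}. By Lemma~$\Phi$, these words
correspond to permutations with $r$ occurrences of $12\dots k$ precisely
when \eqref{constraint} holds. Finally, a solution of \eqref{constraint}
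with $\ell_1=0$ has $\ell_i=0<\ell_{i+1}$ for some $i$, so it belongs to
no word and its summand vanishes.
\end{proof}

\begin{remark}
The calculation \eqref{step} says that insertion takes one geometric
sequence to another. This is familiar from branching processes with
geometric offspring distribution \cite[Ch.~I]{Ha}. Indeed, at $x=1/4$ we
have $2^{\ell-1}A_k(\ell)=k^{\ell-1}/(k+1)^{\ell+1}$, which is the
probability that the $k$-th generation of the critical process has size
$\ell$. On the continued fraction side, the same geometric sequence is
visible in the Corollary in \cite[Sec.~3]{MV}.
\end{remark}

We turn to the by-products. The first part of the next theorem is due to
Robertson, Wilf and Zeilberger \cite{RWZ} for $k=3$, and to Mansour and
Vainshtein \cite{MV} and Jani and Rieper \cite{JR} in general. The second
part is due to Chow and West \cite{CW}.

\begin{theorem}\label{cf}
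Let $k\ge1$ and $y_h=y^{\binom{h-1}{k-1}}$. Then
\[
\sum_{\pi\text{ avoids }132}x^{|\pi|}y^{N(12\dots k;\pi)}
=\cfrac1{1-\cfrac{xy_1}{1-\cfrac{xy_2}{1-\cdots}}}\ .
\]
The permutations avoiding both $132$ and $12\dots k$ have the generating
function $u_{k-1}/(\sqrt x\,u_k)$.
\end{theorem}

\begin{proof}
By Lemma~$\Phi$, the first assertion is Theorem~A1 with
$\nu_h=\lambda_h=xy_h$. The sum \eqref{stat} vanishes exactly when all
letters are $\le k-1$, so the second is Fact~A2.
\end{proof}

The asymptotic estimate \cite[Theorem~5]{Kr} follows, as in that paper,
from the dominant pole.

\begin{theorem}\label{asy}
Fix $k\ge2$ and $r\ge0$, and let $\theta=\pi/(k+1)$. As $n\to\infty$, the
number of $132$-avoiding permutations of length $n$ containing
$12\dots k$ exactly $r$ times is
\begin{equation}\label{estimate}
\left(\frac{4\sin^2\theta}{k+1}\right)^{r+1}\frac{n^r}{r!}\,
(4\cos^2\theta)^{n-r}\bigl(1+O(1/n)\bigr).
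\end{equation}
\end{theorem}

\begin{proof}
By Theorems~\ref{main} and~\ref{cf}, the generating function is a
polynomial divided by a power of $x^{k/2}u_k$. The zeros of $x^{k/2}u_k$
are simple, and they are $1/(4\cos^2j\theta)$ for $1\le j\le k/2$. The
smallest is $\rho=1/(4\cos^2\theta)$. Put $x=1/(4\cos^2t)$ and let
$t\to\theta$. Then $1-x/\rho\sim2(\theta-t)\tan\theta$,
$u_{k-1}\to1$, and
\[
\sqrt x\,u_k=\frac{\sin((k+1)t)}{\sin2t}\sim\frac{1-x/\rho}{c},
\qquad\text{where } c=\frac{4\sin^2\theta}{k+1}.
\]
For $r\ge1$, the term of \eqref{formula} with $\ell_1=r$ is
\[
A_k(r)=\frac{x^ru_{k-1}^{r-1}}{(\sqrt x\,u_k)^{r+1}}
\sim\frac{\rho^rc^{r+1}}{(1-x/\rho)^{r+1}}.
\]
All other terms have $\ell_1<r$, and so have poles of order at most $r$.
For $r=0$, the function $u_{k-1}/(\sqrt x\,u_k)$ is likewise asymptotic to
$c/(1-x/\rho)$. Expansion into partial fractions now gives
\eqref{estimate}.
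\end{proof}

\section{A bijection between $123$-avoiding permutations and Catalan
words}

For a permutation $\pi$ of length $n$, let
$\mu_j=\min(\pi_1,\dots,\pi_j)$, and put
\[
\Psi(\pi)=w_1w_2\dots w_n,\qquad w_j=n+2-j-\mu_j .
\]
Thus $w_j$ counts the values in $\{\mu_j,\dots,n\}$ that do not occur
among $\pi_1,\dots,\pi_{j-1}$. For example, $\Psi(64872531)=34323211$. Up
to symmetry this is the map of \cite[Sec.~4]{Kr}, written for words. Its
inverse is the greedy filling of Simion and Schmidt \cite{SS}.

Call the letter $w_j$ of a Catalan word a \emph{peak} if $j=1$ or
$w_{j-1}\le w_j$.

\begin{lemmaPsi}
The map $\Psi$ is a bijection from the $123$-avoiding permutations of
length $n$ to the Catalan words of length $n$. In such a permutation, the
height of $\pi_j$ is $w_j$ if $w_j$ is a peak, and $1$ otherwise.
\end{lemmaPsi}

\begin{proof}
Under $w_j=n+2-j-\mu_j$, Catalan words correspond to the integer sequences
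$\mu_1\ge\dots\ge\mu_n=1$ with $\mu_j\le n+1-j$. The peaks correspond to
$j=1$ and to the $j$ with $\mu_j<\mu_{j-1}$. The prefix minima of any
permutation form such a sequence.

Given such a sequence, build the permutations with these prefix minima
from left to right. At a peak we must take $\pi_j=\mu_j$. This entry has
height $w_j$, and it is not the middle entry of a $123$, as nothing
smaller precedes it. Elsewhere we may take any of the $w_j\ge1$ unused
values above $\mu_j$. Something smaller does precede this entry, so it is
the middle entry of a $123$ unless it is the largest unused value, in
which case its height is $1$. Hence exactly one of these permutations
avoids $123$, and its heights are as stated.
\end{proof}

\section{The enumeration of $123$-avoiding permutations by occurrences of
the pattern $(k-1)(k-2)\dots1k$}

Throughout this section $k\ge2$ and $\tau_k=(k-1)(k-2)\dots1k$. The
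involution $\pi\mapsto\pi^*$, where $\pi^*_j=n+1-\pi_{n+1-j}$, preserves
$123$-avoidance and turns occurrences of $1k(k-1)\dots2$ into occurrences
of $\tau_k$. If $\pi$ avoids $123$, the larger entries to the right of any
entry decrease. An entry of height $h$ therefore begins
$\binom{h-1}{k-1}$ occurrences of $1k(k-1)\dots2$, and Lemma~$\Psi$ gives
\begin{equation}\label{stat2}
N(\tau_k;\pi^*)=\sum_{j:\ w_j\text{ is a peak of }\Psi(\pi)}
\binom{w_j-1}{k-1}.
\end{equation}

Peaks are easily followed through Lemma~\ref{insert}, directly from their
definition:
\begin{itemize}
\item[(P)] Before the insertion, every letter $h$ is a peak. It remains
one if and only if the run inserted before it is empty. Smaller letters
keep their status, and all the new letters are peaks.
\end{itemize}

The continued fraction below is \cite[Theorem~8]{Kr}. The second assertion
is again due to Chow and West \cite{CW}.

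\begin{theorem}\label{cf2}
With $y_h=y^{\binom{h-1}{k-1}}$, we have
\[
\sum_{\pi\text{ avoids }123}x^{|\pi|}y^{N(\tau_k;\pi)}
=\cfrac1{1-x(y_1-1)-\cfrac{x}{1-x(y_2-1)-\cfrac{x}{1-\cdots}}}\ .
\]
The permutations avoiding both $123$ and $\tau_k$ have the generating
function $u_{k-1}/(\sqrt x\,u_k)$.
\end{theorem}

\begin{proof}
By \eqref{stat2}, the first assertion is Theorem~A1 with $\nu_h=xy_h$ and
$\lambda_h=x$. A largest letter is always a peak, so \eqref{stat2}
vanishes exactly when all letters are $\le k-1$. Now use Fact~A2.
\end{proof}

For a fixed number $r\le k-1$ of occurrences, the generating function is
given in \cite[Theorem~10]{Kr}. It is pointed out there that general $r$
would lead to a sum over arrangements of peaks, but the sum is not written
down. It is the following.

\begin{theorem}\label{main2}
Let $r\ge1$. The $123$-avoiding permutations $\pi$ with $N(\tau_k;\pi)=r$
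have the generating function
\begin{equation}\label{formula2}
\sum\frac{(\sqrt x\,u_{k-1})^{\ell_1-1}}{u_k^{\ell_1+1}}
\prod_{i\ge1}\binom{\ell_i}{p_i}
\binom{\ell_{i+1}-1}{\ell_{i+1}-\ell_i+p_i}x^{\ell_{i+1}},
\end{equation}
the sum being taken over the integers $\ell_i\ge p_i\ge0$ $(i\ge1)$ with
$\ell_1\ge1$ and $\sum_{i\ge1}p_i\binom{k+i-2}{k-1}=r$.
\end{theorem}

\begin{proof}
There are $\binom\ell p\binom{m-1}{m-\ell+p}$ ways to distribute $m$ equal
letters among $\ell$ runs so that exactly $p$ runs are empty: choose the
empty runs, put one letter into each of the other $\ell-p$, and distribute
the remaining letters freely among these. Start from the words counted by
\eqref{A}, and apply Lemma~\ref{insert} and (P) for $h=k,k+1,\dots$. This
shows that the summand counts the Catalan words which, for each $i\ge1$,
have $\ell_i$ letters $k+i-1$, exactly $p_i$ of them peaks. Now use
\eqref{stat2}.
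\end{proof}

In a nonzero term of \eqref{formula2} we have $\ell_i\le p_i+\ell_{i+1}$
for all $i$, and hence $\ell_i\le p_i+p_{i+1}+\cdots$. So there are only
finitely many such terms, and each has $\ell_1\le r$. Equality holds
exactly when $p_1=r$; then $\ell_2=\ell_3=\dots=0$ and the term is
$A_k(r)$. If $r\le k-1$, then $p_1=r$ is forced, and we obtain
\cite[Theorem~10]{Kr}. We also obtain \cite[Theorem~11]{Kr}:

\begin{theorem}
Fix $k\ge2$ and $r\ge0$. The estimate \eqref{estimate} also holds for the
number of $123$-avoiding permutations of length $n$ containing $\tau_k$
exactly $r$ times.
\end{theorem}

\begin{proof}
For $r=0$ the two generating functions agree, by Theorems~\ref{cf}
and~\ref{cf2}. For $r\ge1$, we have just seen that \eqref{formula2} is
$A_k(r)$ plus a combination, with polynomial coefficients, of the
$A_k(\ell)$ with $1\le\ell<r$. This is the only property of
\eqref{formula} used in the proof of Theorem~\ref{asy}.
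\end{proof}

\section*{Appendix. A continued fraction for Catalan words}

Give a letter $h$ the weight $\nu_h$ if it is a peak and $\lambda_h$
otherwise, and give a word the product of the weights of its letters. Let
$W_K$ be the total weight of the Catalan words with letters $\le K$. In
the language of Dyck paths, the following result is due to Roblet and
Viennot \cite{RV}, and for $\nu_h=\lambda_h$ to Flajolet \cite{Fl}. For
the latter case in the language of Catalan words, see \cite{Pr}.

\begin{theoremA}
For $K\ge1$,
\[
W_K=\cfrac1{1-(\nu_1-\lambda_1)-\cfrac{\lambda_1}
{1-(\nu_2-\lambda_2)-\cfrac{\lambda_2}
{\ddots-\cfrac{\lambda_{K-1}}{1-\nu_K}}}}\ .
\]
The corresponding infinite continued fraction is the total weight of all
Catalan words.
\end{theoremA}

\begin{proof}
We have $W_1=1/(1-\nu_1)$. By Lemma~\ref{insert} and (P), $W_{K+1}$ arises
from $W_K$ on replacing $\nu_K$ by
\[
\nu_K+\lambda_K\frac{\nu_{K+1}}{1-\nu_{K+1}}
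=(\nu_K-\lambda_K)+\frac{\lambda_K}{1-\nu_{K+1}}.
\]
A Catalan word of length $n$ has no letter larger than $n$, so we may let
$K\to\infty$ coefficientwise.
\end{proof}

\begin{factA}
For $K\ge0$, the Catalan words with letters $\le K$ have the generating
function $u_K/(\sqrt x\,u_{K+1})$.
\end{factA}

\begin{proof}
Set all weights equal to $x$. Then $W_0=1$, and Theorem~A1 gives
$W_K=1/(1-xW_{K-1})$. By \eqref{rec}, the stated quotient has the same
initial value and satisfies the same recurrence.
\end{proof}

\end{document}
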